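\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\tl}{\widetilde\lambda}
\newcommand{\tm}{\widetilde\mu}

\title{Sharp extinction times in space: an Eyring--Kramers law for the
one-dimensional contact process, with or without an Allee effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a factor $1+o(1)$, the lifetime of a population spread over
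$N$ sites of a one-dimensional habitat. The model is the contact process with an
arbitrary amount of cooperative reproduction. Whenever the population can invade
an empty line, its mean extinction time is equivalent to $Ce^{\gamma N}$ on a
segment and to $\sqrt{2\pi\sigma^2N}\,e^{\gamma N}$ on a ring. The reciprocal
formulas hold for the principal eigenvalue of the killed generator. For the
classical contact process this covers the whole supercritical phase, where, to
our knowledge, only the exponent $\gamma$ was known. The proof rests on an exact
renewal equation for the space-time curve along which the population disappears.

We also prove that the cooperative contact process is the large-population limit
of a chain of birth--death patches with a strong Allee effect, coupled by weak
migration. The lifetime of such a chain is then the Eyring--Kramers time of one
patch multiplied by the spatial factor above.
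\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

A population that is bound to die out may first spend a very long time near a
quasi-stationary distribution. That time is measured by the principal eigenvalue
$-\rho_1$ of the killed generator. For one well-mixed patch of size $K$ with a
strong Allee effect, Hou, Yan and Zhou \cite{HYZ} proved that
\begin{equation}\label{HYZ}
\frac1{\rho_1}\sim
\frac{2\pi\,e^{KH(x_1)}}{x_2\tl(x_2)\sqrt{-H''(x_1)H''(x_2)}},
\qquad K\to\infty ,
\end{equation}
in notation recalled below. This is an Eyring--Kramers law: it gives the
prefactor as well as the exponent.

Many populations are large because their habitat is large, while each individual
interacts only with its neighbours. We ask whether a law like \eqref{HYZ} holds
when the large parameter is the size of the habitat. In that setting the dynamics
is not reversible and the quasi-stationary distribution is not explicit. Local
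fluctuations do not become small either, so there is no deterministic limit to
expand around. We answer the question in one dimension.

\subsection{Related work and the well-mixed--spatial distinction}

For well-mixed populations, sharp asymptotics go back to Chazottes, Collet and
M\'el\'eard \cite{CCM} in the logistic case. See \cite{BC} for a class of
multitype models, and \cite{AM,MS} for formal WKB calculations.

The basic spatial model is the contact process, and its extinction time $T$ on
$\{1,\dots,N\}$ is one of the founding examples of metastability. Cassandro,
Galves, Olivieri and Vares \cite{CGOV} proved that $T/\EE T$ is asymptotically
exponential for large birth rates. Schonmann \cite{Sch} extended this to all
supercritical rates. Durrett and Schonmann \cite{DS} proved that
\begin{equation}\label{DS}
N^{-1}\ln T\to\gamma>0\quad\text{in probability.}
\end{equation}
Such logarithmic asymptotics were later obtained for boxes \cite{Mou} and other
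graphs \cite{SV}. We know of no result that identifies the factor $e^{o(N)}$ left
open by \eqref{DS}. One-dimensional systems with cooperative births are studied
in \cite{SS,Dur26}, and patch models with an Allee effect in \cite{Bor,FL}.
These works concern survival on the infinite lattice.

\subsection{Model, assumptions, and notation}\label{model}

Fix $b>0$ and $\kappa\ge0$. Each site is vacant or occupied, and the transitions
are as follows.
\begin{itemize}
\item An occupied site becomes vacant at rate $1$.
\item A vacant site becomes occupied at rate $0$, $b$ or $2b+\kappa$ when it has
$0$, $1$ or $2$ occupied neighbours.
\end{itemize}
For $\kappa=0$ this is the contact process. For $\kappa>0$ two neighbours achieve
more together than separately, which is an Allee effect.

Start the process on $\ZZ$ from $(-\infty,0]$, and let $r_t$ be its rightmost
occupied site. By monotonicity and the subadditive ergodic theorem, $r_t/t$
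converges almost surely to a constant $\alpha\in[-\infty,\infty)$. The argument
is the one in \cite[Ch.~VI, \S2]{Lig}. We assume that the population invades:
\begin{itemize}
\item[\textbf{(H)}] $\alpha>0$.
\end{itemize}
The contact process satisfies \textbf{(H)} for every $b$ above its critical value
$b_c$ \cite{Dur80,Lig}. Since $\alpha$ is nondecreasing in $\kappa$,
\textbf{(H)} holds in particular for all $b>b_c$ and $\kappa\ge0$.

We run the process on the segment $\{1,\dots,N\}$ or on the ring $\ZZ/N\ZZ$.
Let $T$ be its extinction time. Unless indicated otherwise, it starts from the
full configuration. The chain is irreducible on nonempty configurations, so it
has a unique quasi-stationary distribution $\nu$, and
\[
\PP_\nu(T>t)=e^{-\rho_1t},\qquad
\rho_1=\rho_1(N)=-\lim_{t\to\infty}t^{-1}\ln\PP(T>t).
\]

\medskip\noindent\emph{The patch model.}
Let $\tl,\tm$ be positive $C^2$ functions on $[0,M]$. Suppose that $\tm-\tl$ is
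positive at $0$ and has exactly two zeros $x_1<x_2<M$, both simple. Put
\[
H(x)=\int_{x_2}^x\ln\frac{\tm}{\tl},\qquad
\lambda_n=n\tl(n/K),\qquad\mu_n=n\tm(n/K),\qquad
\pi_n=\frac{\lambda_1\cdots\lambda_{n-1}}{\mu_1\cdots\mu_n}.
\]
We consider the balanced case $H(0)=0$, in which the two wells of $H$ are equally
deep. Each site carries a number $n\le\lfloor MK\rfloor$ of individuals. Births
occur at rate $r\lambda_n$ and deaths at rate $\mu_n$. Each individual jumps in
each direction at rate $m$. Individuals that would exceed the capacity or leave
the segment are lost. Given $b>0$ and $\kappa>0$, define $\beta,\vartheta,m,r$ by
\begin{equation}\label{scaling}
e^\beta=1+\frac\kappa{2b},\qquad
\vartheta=\frac{\beta\tl(0)}{\ln K},\qquad
m=\frac\vartheta{x_2K},\qquad
\vartheta\sum_{x_1K<n\le MK}r^{n-1}\pi_n=be^{-\beta}.
\end{equation}
Then $r=1+O(\ln K/K)$. Let $\Theta_K$ be $r^{K(x_2-x_1)}$ times the right-hand
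side of \eqref{HYZ}. This is the Eyring--Kramers time of one isolated patch with
birth rates $r\lambda_n$.

\medskip
Constants $c,C\in(0,\infty)$ depend on the rates and may change from line to
line. Lebesgue measure is written $|\cdot|$.

\subsection{Main results}

\begin{mainthm}\label{A}
Assume \textbf{(H)}. There are constants $\gamma,C_*\in(0,\infty)$ such that, on
the segment,
\[
\rho_1(N)=(C_*+o(1))\,e^{-\gamma N}\qquad\text{as }N\to\infty .
\]
\end{mainthm}

On the ring the exponent is the same, but the prefactor has a different order.

\begin{mainthm}\label{B}
Assume \textbf{(H)}. There is a constant $\sigma\in(0,\infty)$ such that, on the
ring,
\[
\rho_1(N)=\frac{1+o(1)}{\sqrt{2\pi\sigma^2N}}\;e^{-\gamma N}
\qquad\text{as }N\to\infty .
\]
\end{mainthm}

\begin{maincor}\label{C}
Assume \textbf{(H)}. In both geometries $\rho_1T$ converges in law to a standard
exponential variable. Both $\EE T$ and $\EE_\nu T$ are equivalent to
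\[
C_*^{-1}e^{\gamma N}\quad\text{on the segment},\qquad
\sqrt{2\pi\sigma^2N}\,e^{\gamma N}\quad\text{on the ring}.
\]
Let $B\subset\ZZ$ be finite and nonempty, and let $\theta(B)$ be the probability
of survival from $B$ on $\ZZ$. On the ring,
$\PP_B(\rho_1T>t)\to\theta(B)e^{-t}$ for $t>0$, and
$\EE_BT\sim\theta(B)/\rho_1$.
\end{maincor}

The last result links these formulas to \eqref{HYZ}.

\begin{mainthm}\label{D}
Fix $N\ge3$, $b>0$ and $\kappa>0$. Let $T^K$ be the extinction time of the patch
model with scaling \eqref{scaling}, started with $\lfloor x_2K\rfloor$
individuals in every patch. As $K\to\infty$, $T^K/\Theta_K$ converges in law to
$T$, and $\EE T^K/\Theta_K\to\EE T$. In particular, under \textbf{(H)},
\[
\lim_{N\to\infty}\lim_{K\to\infty}
\frac{\EE T^K}{\Theta_K\sqrt{2\pi\sigma^2N}\,e^{\gamma N}}=1
\qquad\text{on the ring.}
\]
On the segment the same holds with $C_*^{-1}$ in place of $\sqrt{2\pi\sigma^2N}$.
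\end{mainthm}

The constants are not available in closed form. Both $\gamma$ and $\sigma$ are
determined by a kernel $f_n(t)$, defined in \eqref{fdef} by an event on a strip
of width $n$:
\begin{equation}\label{constants}
\sum_{n\ge1}e^{\gamma n}\!\int f_n(t)\,dt=1,\qquad
\sigma^2=\frac{\sum_ne^{\gamma n}\int t^2f_n(t)\,dt}
{\sum_nn\,e^{\gamma n}\int f_n(t)\,dt}.
\end{equation}
The terms of these series decay faster than any power of $n$.

\subsection{Comparison with previous results, technical difficulties, and novelty}

Theorem \ref{A} replaces \eqref{DS} by an asymptotic equivalent, without any
perturbative assumption. Theorem \ref{B} shows that closing the habitat
multiplies the lifetime by a factor of order $\sqrt N$, for all $b$ and $\kappa$
satisfying \textbf{(H)}. The reason is geometric. The population disappears along
a space-time curve whose time coordinate behaves like a random walk indexed by
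the sites, with diffusion constant $\sigma^2$. On the ring this walk has to
return to its starting point.

Several ingredients are borrowed. Planar duality for oriented models appears in
\cite{DBP,GG,Dur84}. The edge coupling and the block argument in Lemma
\ref{apriori} follow \cite{Dur80,Dur84}. The use of renewal equations to obtain
prefactors is the Ornstein--Zernike method of \cite{CCC,CI}, and our cuts
resemble the break points of Kuczek \cite{Kuc}. We use the tree-graph bound of
\cite{AN}. The proof of Theorem \ref{D} is in the spirit of the martingale
approach to metastability \cite{BL}. Colonization of a single Allee patch under
weak immigration was analysed formally in \cite{BAM}.

The Ornstein--Zernike theory of subcritical percolation does not apply directly,
for two reasons. First, dual paths move to the left at no cost. Dual clusters are
therefore infinite and cannot be confined to the bounded pieces on which that
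theory relies. Second, for $\kappa>0$ the process is not additive, and two dual
paths that meet cannot in general be joined. We deal with both problems through a
notion of cut that requires uniqueness on its left and only the existence of a
continuation on its right. It gives an exact renewal equation. A second-moment
argument then shows that this equation is positive recurrent.

\subsection{Proof strategy and organization}

Section \ref{sec2} expresses extinction through dual paths and proves a first
decay estimate. Section \ref{sec3} derives the renewal equation and bounds that
are sharp up to constants. Section \ref{sec4} shows that long stretches without a
cut are rare. Section \ref{sec5} proves Theorems \ref{A} and \ref{B} and
Corollary \ref{C}. Section \ref{sec6} proves Theorem \ref{D}, using the one-patch
estimates of the appendix. Assumption \textbf{(H)} is in force in Sections
\ref{sec2}--\ref{sec5}.

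\section{Geometric and probabilistic preliminaries}\label{sec2}

\subsection{Graphical construction and duality}

We use independent Poisson processes of three kinds.
\begin{itemize}
\item \emph{Death marks} occur at rate $1$ at each site, and empty it.
\item \emph{Arrows} $x\to x\pm1$ occur at rate $b$, and fill their head if their
tail is occupied.
\item \emph{Cooperative marks} occur at rate $\kappa$ at each site, and fill it
if both neighbours are occupied.
\end{itemize}
This coupling preserves the order of configurations.

Time runs upward. \emph{Line} $i$ is the vertical line between sites $i$ and
$i+1$, and $(i,t)$ is its point at time $t$. The \emph{strip} $[m,n]$ consists of
lines $m,\dots,n$ and the sites between them. A \emph{path} is a self-avoiding
curve, made of finitely many vertical segments along lines and horizontal steps
between consecutive lines, that obeys three rules.
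\begin{itemize}
\item[(P1)] A step to the right across site $x$ is taken at a death mark of $x$.
Steps to the left are unrestricted.
\item[(P2)] Going up line $i$, the curve meets no arrow $i+1\to i$. Going down,
it meets no arrow $i\to i+1$.
\item[(P3)] There is no cooperative mark $(x,t)$ such that, at time $t$, the
curve goes both down line $x-1$ and up line $x$.
\end{itemize}
Any portion of a path is a path. A \emph{crossing} of $[m,n]$ is a path in this
strip from line $m$ to line $n$ that meets these two lines only at its ends.
Every path from line $m$ to line $n>m$ contains one. Reflecting space and
reversing the direction of travel preserves the rules.

\begin{lemma}\label{dual}
On the segment, $T<t$ if and only if $[0,N]$ has a crossing within the times
$(0,t)$. On the ring, $T<t$ if and only if there is, within these times, a closed
path winding once to the right.
\end{lemma}

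\begin{proof}
Take such a curve. After a small perturbation, its leftward steps occur at times
free of marks. Let $V$ be the region on its left-hand side, which is the side
containing time $t$. Following a site upward, one enters $V$ only through a
rightward step, hence at a death mark. While the site is in $V$, it cannot
receive an arrow from outside $V$, by (P2). It cannot receive a cooperative mark
while both neighbours are outside $V$, by (P3). By induction over the marks, $V$
is vacant.

Conversely, let $T<t$, and let $V$ be the component of the vacant space-time
region that contains time $t$. Orient its boundary so that $V$ is on the left.
The boundary contains a curve from line $0$ to line $N$ on the segment, and a
closed curve winding once to the right on the ring. Its rightward steps are
deaths. Along its vertical segments a vacant site stays vacant next to an
occupied one. Hence (P2) and (P3) hold once each leftward step has been moved
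slightly earlier.
\end{proof}

The existence of a path is increasing in the death marks and decreasing in the
other marks. We use the Harris inequality for such events. We also use the BK
inequality \cite{BK}: the probability that several such events are realized by
paths that are disjoint, except possibly at their ends, is at most the product of
their probabilities. Both follow from the Bernoulli case by discretizing time,
because the rules are stable under small perturbations; compare \cite{BG}.

\subsection{A first decay estimate}

The \emph{cell} $(i,j)$ is the part of line $i$ with times in $[j,j+1)$. On the
ring, displacements and diameters are measured after lifting to $\ZZ\times\RR$.

\begin{lemma}\label{apriori}
Work on $\ZZ$ or on a sufficiently large ring. The probability that a given cell
is the start of a path with nonnegative horizontal displacement and diameter at
least $D$ is at most $Ce^{-cD}$.
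\end{lemma}

\begin{proof}
Put $s=\min(\alpha,1)/2$.

\emph{Step 1.} Fix $\delta>0$. We claim that, with probability tending to $1$ as
$L\to\infty$, no path traverses the slanted strip
$\{|x\pm st|\le\delta L,\ 0\le t\le4L\}$ from left to right.

Let $r_t$ be the right edge of the process started from $(-\infty,\ell]$, and
$l_t$ the left edge of the process started from $[-\ell,\infty)$. By
\textbf{(H)}, the event that $l_t<0<r_t$ for all $t$ has probability tending to
$1$ as $\ell\to\infty$. On this event, checking each kind of mark shows that the
process started from $[-\ell,\ell]$ agrees with the one started from $\ZZ$ on
$[l_t,r_t]$, and vanishes elsewhere.

Call a fully occupied translate of $[-\ell,\ell]$ a \emph{seed}. In each unit of
time, an extreme particle creates a seed next to itself with conditional
probability at least $c(\ell)>0$. Choose $\ell$ large and then $U$ large, and fix
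either sign. With probability close to $1$, a seed at $(x,t)$ produces one at
$(x\pm\alpha U+o(U),\,t+U+o(U))$, and until then its offspring stays within
$2\alpha U$ of $x$.

Take $U=\delta L/(10\alpha)$. Start from a seed on the axis of the strip. At each
step choose the sign pointing towards the axis, and keep only the new seed. Since
$s\le\alpha/2$, the seeds stay within $2\alpha U$ of the axis and the population
within $5\alpha U$. The number of steps needed is bounded independently of $L$
and $\ell$. So, with probability tending to $1$, a population survives inside the
strip. The first part of the proof of Lemma \ref{dual} then rules out a
traversing path.

\emph{Step 2.} Cut a path at its successive exits from sup-norm balls of radius
$L$, each centred at the previous cutting point. Call a piece \emph{slow} if its
horizontal displacement exceeds $-sL/2$. A slow piece increases $x+st$ or $x-st$
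by at least $sL/2$. If it starts in a given $L\times L$ square, it therefore
traverses one of a bounded number of strips as in Step 1, with $\delta=s/8$. This
has probability $\varepsilon(L)\to0$.

Consider a path as in the lemma, with $k\ge D/(2L)-1$ complete pieces, $k'$ of
them slow. Its displacement is at most $L+Lk'-(k-k')sL/2$, so $k'\ge2sk/5-1$.
There are at most $C^k$ choices, with $C$ independent of $L$, for the squares in
which the pieces start and for the set of slow pieces. By the BK inequality the
probability is at most $\sum_{k\ge D/(2L)-1}C^k\varepsilon(L)^{2sk/5-1}$. It
remains to fix $L$ large.
\end{proof}

\subsection{Connectivities}

We now work on $\ZZ$. For $n\ge0$, let $G(n,j)$ be the probability that some path
joins the cell $(0,0)$ to the cell $(n,j)$. Put $G_n=\sum_jG(n,j)$. Lemma
\ref{apriori} gives $G(n,j)\le Ce^{-c(n+|j|)}$. Splitting a path at its first
visit to line $n$ gives $G_{n+n'}\le G_nG_{n'}$. Also $G_n\ge c^n$, since each
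site may carry a death mark, and no other mark, during $[0,1)$. Hence
\begin{equation}\label{gamma}
\gamma:=-\lim_{n\to\infty}n^{-1}\ln G_n\in(0,\infty),\qquad G_n\ge e^{-\gamma n}.
\end{equation}

A \emph{source} is a bounded interval $S$ of line $0$, possibly a point. Let
$A_n(S)$ be the set of times $t$ such that a path in $[0,n]$ joins $S$ to
$(n,t)$. Put $q_n(S)=\PP(A_n(S)\ne\emptyset)$. We omit $S$ when it is the point
$(0,0)$, and we set
\[
h_n(t)=\PP(t\in A_n),\qquad\chi_n=\int h_n(t)\,dt=\EE|A_n| .
\]
By reflection, $h_n$ is even.

\begin{lemma}\label{moments}
We have $cG_n\le\chi_n\le G_n$. If $S$ is contained in the cell $(0,0)$, then
\begin{equation}\label{tree}
\EE|A_n(S)|^2\le\sum_{i=0}^nG_iG_{n-i}^2 .
\end{equation}
\end{lemma}

\begin{proof}
The bound $\chi_n\le G_n$ is clear, and so is the case $n=0$ of the lower bound.
A path from line $0$ to line $n\ge1$ splits into a path from line $0$ to itself,
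a crossing of $[0,n]$, and a path from line $n$ to itself. So $G_n$ is at most
$G_0^2$ times the sum over $j$ of the probability of a crossing from the cell
$(0,0)$ to the cell $(n,j)$. Suppose that, in addition, these two cells meet no
arrow and site $n$ has no cooperative mark during $[j,j+1)$. Then
$[j,j+1)\subset A_n$. The Harris inequality gives $G_n\le C\chi_n$.

For \eqref{tree}, take two paths from $S$ to two cells of line $n$. Cut the
second at its last point on the first, say on line $i$. This gives three disjoint
paths: one from $S$ to that point, and two from there to the two cells. Apply the
BK inequality and sum over all cells. If the two paths do not meet, the bound
$G_n^2$ is covered by the term $i=0$.
\end{proof}

\section{Renewal structure of the extinction paths}\label{sec3}

\subsection{Cuts}

A site $m\ge1$ is a \emph{bottleneck} for $S$ if, at the times in $A_{m-1}(S)$,
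it carries exactly one death mark and no cooperative mark. Let $\tau_m$ be the
time of this death mark. A \emph{target} is a point of some line $n$, or the
whole line. A bottleneck $m\le n$ is a \emph{cut} for the target if a path in
$[m,n]$ joins $(m,\tau_m)$ to the target.

\begin{lemma}\label{cuts}
Let $m$ be a bottleneck for $S$.
\begin{itemize}
\item[\rm(i)] Take a path in $[0,m-1]$ from $S$ to $(m-1,\tau_m)$, then the step
across $m$, then any path from $(m,\tau_m)$ that stays on lines $\ge m$. The
result is a path.
\item[\rm(ii)] Suppose that $m$ is a cut for some target. Then $j<m$ is a cut for
this target if and only if it is a cut for $(m-1,\tau_m)$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i) the two parts lie in disjoint strips, so only (P3) at site $m$ could fail.
But the first part visits line $m-1$ only at times in $A_{m-1}(S)$, when $m$ has
no cooperative mark.

For (ii), let $j<m$ be a bottleneck. By (i), applied at $j$, a path in $[j,m-1]$
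starting from $(j,\tau_j)$ visits line $m-1$ only at times in $A_{m-1}(S)$. So a
path from $(j,\tau_j)$ to the target that stays on lines $\ge j$ first crosses
site $m$ at time $\tau_m$. Conversely, a path in $[j,m-1]$ from $(j,\tau_j)$ to
$(m-1,\tau_m)$ can be prolonged to the target as in (i).
\end{proof}

Call a bottleneck $m$ \emph{irreducible} if $(m-1,\tau_m)$ has no cut. This event
depends only on the marks at sites $\le m$ and the arrows across lines $<m$. It
is therefore independent of the paths that stay on lines $\ge m$. For the point
source, the density of $\tau_m$ on this event is
\begin{equation}\label{fdef}
f_m(t)=\EE\Big[e^{-(1+\kappa)|A_{m-1}|};\ t\in A_{m-1},\
(m-1,t)\text{ has no cut}\Big].
\end{equation}
Put $\bar f_m=\int f_m$, and let $\bar f_m(S)$ be the corresponding probability
for a general source. Define
\[
g_n(t)=\PP\big(t\in A_n,\ (n,t)\text{ has no cut}\big),\qquad
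e_n(S)=\PP\big(A_n(S)\ne\emptyset,\ \text{line }n\text{ has no cut}\big).
\]
By Lemma \ref{cuts}(ii), a cut is the first one if and only if it is irreducible.
Decomposing at the first cut gives the exact equations
\begin{equation}\label{renewal}
h_n=g_n+\sum_{m=1}^nf_m*h_{n-m},\qquad
q_n(S)=e_n(S)+\sum_{m=1}^n\bar f_m(S)\,q_{n-m},
\end{equation}
where $*$ is convolution in time.

\subsection{Bounds up to constants}

\begin{proposition}\label{sharp}
The quantities $G_n$, $\chi_n$ and $q_n$ lie between $ce^{-\gamma n}$ and
$Ce^{-\gamma n}$. The right-hand side of \eqref{tree} is at most
$Ce^{-\gamma n}$. The function
\[
F(n,t)=e^{\gamma n}f_n(t),\qquad n\ge1,\ t\in\RR,
\]
is a probability density. Both $e^{\gamma n}\chi_n$ and $e^{\gamma n}q_n$
converge to positive limits.
\end{proposition}

\begin{proof}
Let $u_0=1$ and $u_n=\sum_{m=1}^n\bar f_mu_{n-m}$. A renewal sequence is
supermultiplicative, and \eqref{renewal} gives $\chi_n\ge\chi_0u_n$. By
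\eqref{gamma} it follows that $u_n\le e^{-\gamma n}$.

Let $\ell_n$ be the probability that $n$ is a bottleneck for the point source. On
this event, either $n$ is irreducible or $(n-1,\tau_n)$ has a first cut $m$. In
the second case, the times reachable on line $n-1$ from $(m,\tau_m)$ within
$[m,n-1]$ form a subset of $A_{n-1}$ containing $\tau_n$. So $n$ is a bottleneck
for the source $(m,\tau_m)$. Hence
$\ell_n\le\bar f_n+\sum_{m<n}\bar f_m\ell_{n-m}$, and by induction
\begin{equation}\label{upper}
\ell_n\le u_n\le e^{-\gamma n}.
\end{equation}
In the other direction, Jensen's inequality for the law biased by $|A_n|$ gives
\begin{equation}\label{jensen}
\ell_{n+1}=\EE\big[|A_n|e^{-(1+\kappa)|A_n|}\big]
\ge\chi_n\exp\big(-(1+\kappa)\EE|A_n|^2/\chi_n\big).
\end{equation}

Put $a_n=e^{\gamma n}G_n\ge1$. Since $a_n=e^{o(n)}$, the series
$\sum_ia_i^2e^{-\gamma i}$ converges, and
\[
\sum_{i=0}^nG_iG_{n-i}^2\le Ce^{-\gamma n}\max_{i\le n}a_i .
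\]
Suppose that $a_n=\max_{i\le n}a_i$. Then Lemma \ref{moments} gives
$\EE|A_n|^2\le C\chi_n$, so $\ell_{n+1}\ge cG_n$ by \eqref{jensen}. Now
\eqref{upper} yields $a_n\le C$. The sequence $(a_n)$ is bounded at its running
maxima, so it is bounded. Using \eqref{jensen} again, we get
$\ell_n\ge ce^{-\gamma n}$ for all $n$. As $\ell_n\le q_n\le G_n$, this proves
all the stated bounds.

The renewal sequence $e^{\gamma n}u_n$ lies in $[c,1]$. Its increment
distribution $(e^{\gamma n}\bar f_n)$ therefore has total mass $1$ and finite
mean. It is aperiodic because $\bar f_1>0$, so $e^{\gamma n}u_n$ converges to a
positive limit. Finally, \eqref{renewal} gives
$\chi_n=\sum_ju_{n-j}\int g_j$ and $q_n=\sum_ju_{n-j}e_j$. The upper bounds force
$\sum_je^{\gamma j}\int g_j$ and $\sum_je^{\gamma j}e_j$ to be finite. Dominated
convergence gives the two limits.
\end{proof}

\section{Frequency of the cuts}\label{sec4}

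Let $N$ be large and put $w=\lfloor\sqrt N\rfloor$. For a site $x$ and a time
interval $I$, define
\begin{align*}
\In_x&=\{t:\text{a path in }[x-1-w,x-1]\times I
\text{ joins line }x-1-w\text{ to }(x-1,t)\},\\
\Out_x&=\{t:\text{a path in }[x,x+w]\times I
\text{ joins }(x,t)\text{ to line }x+w\}.
\end{align*}
Call $x$ \emph{narrow in $I$} if it has at most one death mark in
$\In_x\cup\Out_x$ and no cooperative mark in $\In_x$. This depends only on the
marks in the strip $[x-1-w,x+w]$, which we call the \emph{zone} of $x$. A site
that is narrow in $I$ is narrow in every subinterval of $I$.

\begin{lemma}\label{once}
Let $x$ be narrow in $I$. A path within the times $I$ that starts on a line
$\le x-1-w$ and ends on a line $\ge x+w$ crosses site $x$ exactly once.
\end{lemma}

\begin{proof}
Its first step across $x$ occurs at a time in $\In_x$, and its last at a time in
$\Out_x$. Both are death marks, so they coincide. The path is self-avoiding.
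\end{proof}

\begin{proposition}\label{narrow}
Uniformly over intervals $I$ with $|I|\le N^4$,
\[
\PP\big([0,N]\text{ has a crossing within }I,\ \text{and no site of }
[2w,N-2w]\text{ is narrow in }I\big)\le Ce^{-\gamma N-c\sqrt N}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: one narrow site has a bounded cost.} We show that
\begin{equation}\label{onenarrow}
\PP(A_n\ne\emptyset,\ x\text{ narrow in }I)\ge ce^{-\gamma n}
\qquad\text{for }w+1\le x\le n-w,\quad|I|\le3N^4 .
\end{equation}
Let $A=A_{x-1}$. Let $B$ be the set of times $t$ such that a path in $[x,n]$
joins $(x,t)$ to line $n$. Put $Y=|A|+|\In_x|+|\Out_x|$. The pair $(A,\In_x)$,
the pair $(B,\Out_x)$ and the marks at $x$ are independent.

Suppose that $x$ has a death mark in $A\cap B$, and no other mark in
$A\cup\In_x\cup\Out_x$. By Lemma \ref{cuts}(i), the event in \eqref{onenarrow}
then occurs. Its probability is thus at least
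$\EE[|A\cap B|e^{-(1+\kappa)Y}]$. We have
$\EE|A\cap B|=\chi_{x-1}q_{n-x}\ge ce^{-\gamma n}$. By Jensen's inequality, it
suffices to show that $\EE[|A\cap B|\,Y]\le Ce^{-\gamma n}$.

We argue as for \eqref{tree}, according to whether the two paths involved meet or
not. This gives
\begin{align*}
\EE\big[|A|\,|\In_x|\big]
&\le\sum_{i=0}^{x-1}G_iG_{x-1-i}^2+(|I|+2)G_wG_{x-1}\le Ce^{-\gamma x},\\
\EE\big[|\Out_x|;\ t\in B\big]
&\le\sum_{i=0}^{w}G_i^2G_{n-x-i}+(|I|+2)G_wG_{n-x}\le Ce^{-\gamma(n-x)}.
\end{align*}
In the second line, the path counted by $\Out_x$ is stopped at its first point on
the other path. Together with $\EE|A|^2\le Ce^{-\gamma x}$ and independence,
these bounds prove \eqref{onenarrow}.

\emph{Step 2: one block.} Let $k_i=6wi$ and $x_i=k_i-3w$. Let $E_i$ be the event
that none of $x_1,\dots,x_i$ is narrow in $[-N^4-1,N^4+1]$. Let $Z_i$ be the
number of cells of line $k_i$ in which some crossing of $[0,k_i]$ from the cell
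$(0,0)$ ends. We claim that for every $\varepsilon>0$ there is $J$, independent
of $N$, such that
\begin{equation}\label{block}
\EE[Z_i;E_i]\le\varepsilon e^{-\gamma k_i}\qquad\text{for some }i\le J .
\end{equation}

Let $S$ be the cell $(0,0)$, and put $Y_i=|A_{k_i}(S)|$ and $n=k_{J+1}$. For
$i\le J$, consider the event that $E_i$ holds, $k_i+1$ is a cut for line $n$, and
$x_{i+1}$ is narrow in the same time interval. These $J$ events are disjoint, and
each implies $A_n(S)\ne\emptyset$. By independence and \eqref{onenarrow},
\begin{equation}\label{Fsum}
\sum_{i=1}^Je^{\gamma k_i}\,\EE\big[Y_ie^{-(1+\kappa)Y_i};E_i\big]\le C,
\end{equation}
with $C$ independent of $J$. Neither $Z_i$ nor $E_i$ depends on the arrows across
line $k_i$ or on the cooperative marks at site $k_i$. If a cell counted by $Z_i$
is free of both, it is contained in $A_{k_i}(S)$. Hence, for every $R>0$,
\[
c\,\EE[Z_i;E_i]\le\EE[Y_i;E_i]\le
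\frac{\EE Y_i^2}R+e^{(1+\kappa)R}\,\EE\big[Y_ie^{-(1+\kappa)Y_i};E_i\big].
\]
Choose $i$ so that its term in \eqref{Fsum} is at most $C/J$. The right-hand side
is then at most $Ce^{-\gamma k_i}(R^{-1}+e^{(1+\kappa)R}J^{-1})$. Taking $R$ and
then $J$ large proves \eqref{block}.

\emph{Step 3: many blocks.} Consider a crossing of $[0,N]$ within $I$. Suppose
first that it traverses some strip $[a,a+w]$ from right to left. Then it contains
two crossings of that strip, one of $[0,a]$ and one of $[a+w,N]$, all disjoint.
Summing over $a$ and the starting cells, the BK inequality bounds the probability
by $N^Ce^{-\gamma N-\gamma w}$.

Suppose now that it traverses no such strip. Take $\varepsilon=1/(eG_0)$ in
\eqref{block}, and put $k=k_i$ and $p=\lfloor(N-1)/k\rfloor\ge c\sqrt N$. Split
the crossing at its first and last visits to the lines $k,2k,\dots,pk$. We obtain
crossings of $p$ blocks of width $k$, $p$ connecting paths, and a final crossing
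of $[pk,N]$. Each connecting path stays within distance $w$ of its line, so it
avoids the zones of the sites $jk+x_1,\dots,jk+x_i$, $0\le j<p$. If none of these
sites is narrow in $I$, each block satisfies the translate of $E_i$ attached to
the cell where its crossing starts.

Fix the cells containing all the splitting points. Condition on the marks in the
zones, and apply the BK inequality to the remaining marks. Different blocks
involve different zones, so the expectation of the resulting product factorizes.
Summing over the cells, we obtain the bound
\[
(N^4+2)\,\big(\varepsilon e^{-\gamma k}G_0\big)^p\,G_{N-pk}
\le CN^4e^{-\gamma N-p}.\qedhere
\]
\end{proof}

\begin{corollary}\label{tails}
We have $g_n(t)\le Ce^{-\gamma n-c\sqrt n}$, and $e^{\gamma n}e_n(S)\to0$ for
every source $S$. The density $F$ is bounded. A random vector $(\xi,\zeta)$ with
density $F$ has finite moments of all orders, and $\EE\zeta=0$.
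\end{corollary}

\begin{proof}
Apply Proposition \ref{narrow} with $N=n$ and $I=[-n^2,n^2]$. By Lemma
\ref{apriori}, outside an event of probability $O(e^{-cn^2})$ all paths from $S$
in $[0,n]$ stay within $I$. In that case a narrow site $x\in[2w,n-2w]$ has
$A_{x-1}(S)\subset\In_x$. By Lemma \ref{once}, it is a cut for every reachable
point of line $n$. This proves the first two assertions.

We also have $f_{n+1}(t)\le g_n(t)\le Ce^{-c|t|}$ by Lemma \ref{apriori}. Using
this bound for $|t|>n^2$ and the previous one for $|t|\le n^2$, we see that $F$
is bounded with finite moments, and that $e^{\gamma n}\int tg_n\to0$. Multiply
the first equation in \eqref{renewal} by $te^{\gamma n}$ and integrate. Since
each $h_j$ is even,
\[
0=e^{\gamma n}\!\int tg_n(t)\,dt+
\sum_{m=1}^ne^{\gamma(n-m)}\chi_{n-m}\int tF(m,t)\,dt .
\]
Letting $n\to\infty$ and using Proposition \ref{sharp} gives $\EE\zeta=0$.
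\end{proof}

We define $\sigma^2=\EE\zeta^2/\EE\xi$, in agreement with \eqref{constants}.

\section{Principal eigenvalue and proofs of Theorems \ref{A} and \ref{B}}\label{sec5}

\subsection{Reduction to a polynomial time window}

The \emph{height} of a path is the length of its projection on the time axis.

\begin{lemma}\label{window}
In either geometry, let $\Lambda_N=e^{-\gamma N+o(N)}$. Suppose that
\begin{equation}\label{goal}
\PP(T\le W)=(1+o(1))\,W\Lambda_N\qquad\text{uniformly for }N^3\le W\le2N^3 .
\end{equation}
Then $\rho_1\sim\Lambda_N$ and $\EE T\sim1/\Lambda_N$. Moreover, $\Lambda_NT$
converges in law to a standard exponential variable.
\end{lemma}

\begin{proof}
Take $W=N^3$. The event $\{T>t\}$ requires that none of the disjoint windows
$(jW,(j+1)W)\subset(0,t)$ contains a curve as in Lemma \ref{dual}. These windows
are independent. Conversely, $T\ge t$ holds if no window $(jW,(j+1)W+N^2)$ with
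$0\le jW\le t$ contains such a curve, and no such curve of height at least $N^2$
starts at a time in $(0,t)$. Lemma \ref{apriori} and the Harris inequality give
\[
\big(1-\PP(T\le W+N^2)\big)^{t/W+1}\big(1-CNe^{-cN^2}\big)^{t+1}
\le\PP(T>t)\le\big(1-\PP(T\le W)\big)^{t/W-1}
\]
for all $t\ge0$. The three conclusions follow.
\end{proof}

\subsection{The segment}

\begin{proof}[Proof of Theorem \ref{A}]
Fix an integer $v\ge1$ and let $S=[0,v]$. We have $q_n(S)\le Cve^{-\gamma n}$ and
$q_n\ge ce^{-\gamma n}$. So \eqref{renewal} shows that
$\sum_me^{\gamma m}\bar f_m(S)<\infty$. By \eqref{renewal}, Proposition
\ref{sharp} and Corollary \ref{tails}, $e^{\gamma N}q_N([0,v])$ converges to a
finite limit $c(v)$.

Let $B_j$ be the event that a path in $[0,N]$ joins the cell $(0,j)$ to line $N$.
Given two such paths, stop the second at its first point on the first, if there
is one. The BK inequality gives
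\begin{equation}\label{pairs}
\PP(B_j\cap B_{j'})\le G_N^2+Ce^{-\gamma N}\Psi(j-j'),\qquad
\Psi(d):=\sum_{i\ge0}e^{\gamma i}\sum_kG(i,k)G(i,k+d).
\end{equation}
Here $\sum_d\Psi(d)=\sum_ie^{\gamma i}G_i^2<\infty$. Divide $[0,W]$ into
intervals of length $v$ and apply Bonferroni's inequalities. Uniformly for
$N^3/2\le W\le2N^3$,
\[
\frac{c(v)}v-C\sum_d\min\Big(1,\frac{|d|}v\Big)\Psi(d)-o(1)
\le\frac{e^{\gamma N}q_N([0,W])}W\le\frac{c(v)}v+o(1).
\]
The sum tends to $0$ as $v\to\infty$. So the middle term converges to a finite
constant $C_*$. The number of events $B_j$, $0\le j\le W-1$, that occur has mean
at least $cWe^{-\gamma N}$. By \eqref{pairs}, its second moment is at most
$CWe^{-\gamma N}$. The Cauchy--Schwarz inequality gives $C_*>0$.

Finally, Lemmas \ref{dual} and \ref{apriori} give
\[
q_N([N^2,W-N^2])-CWe^{-cN^2}\le\PP(T\le W)\le q_N([0,W]).
\]
Thus \eqref{goal} holds with $\Lambda_N=C_*e^{-\gamma N}$, and Lemma \ref{window}
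applies.
\end{proof}

\subsection{The ring}

A \emph{necklace} is a family of death marks $(m_1,t_1),\dots,(m_k,t_k)$ on the
ring, with $k\ge1$ and $1\le m_1<\dots<m_k\le N$, having the following property.
For each $i$, the site $m_{i+1}$ is an irreducible bottleneck for the point
source $(m_i,t_i)$, with bottleneck time $t_{i+1}$. Here
$(m_{k+1},t_{k+1})=(m_1+N,t_1)$, and the ring is unrolled.

By Lemma \ref{cuts}(i), a necklace carries a closed path winding once to the
right. By Lemma \ref{cuts}(ii), it is determined by any one of its marks $(m,t)$:
the following marks are the successive first cuts for the target $(m+N-1,t)$.

For a time interval $J$, let $\mathcal N(J)$ be the number of necklaces with
$t_1\in J$. The $k$ conditions defining a necklace involve disjoint sets of
marks. The Mecke formula and stationarity in time therefore give
\begin{equation}\label{mecke}
\EE\mathcal N(J)=|J|\,R_Ne^{-\gamma N},\qquad
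R_N:=\sum_{k=1}^N\frac NkF^{*k}(N,0).
\end{equation}
Here $F^{*k}$ is the convolution power on $\ZZ\times\RR$. The factor $N/k$ arises
by distinguishing one of the $k$ marks and summing over its site.

\begin{lemma}\label{llt}
$R_N\sim(2\pi\sigma^2N)^{-1/2}$.
\end{lemma}

\begin{proof}
Put $\mu=\EE\xi$. The density $F$ is bounded, and both $\bar f_1$ and $\bar f_2$
are positive. So the characteristic function of $(\xi,\zeta)$ is square
integrable on $[-\pi,\pi]\times\RR$, and has modulus less than $1$ away from the
origin. The local limit theorem (see the proofs in \cite[XV.5]{Fel}) gives
\[
kF^{*k}(n,t)=\varphi\big((n-k\mu)/\sqrt k,\ t/\sqrt k\big)+o(1)
\qquad\text{as }k\to\infty,
\]
uniformly in $(n,t)$. Here $\varphi$ is the centred Gaussian density with the
covariance of $(\xi,\zeta)$.

For fixed $L$, the terms of $R_N$ with $|N-k\mu|\le L\sqrt N$ form a Riemann sum.
Multiplied by $\sqrt N$, it converges to
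\[
\sqrt\mu\int_{|y|\le L\sqrt\mu}\varphi(y,0)\,dy .
\]
As $L\to\infty$, this tends to
$\sqrt\mu\,(2\pi\EE\zeta^2)^{-1/2}=(2\pi\sigma^2)^{-1/2}$.

For the other terms with $k\ge2$, split the $k$ steps into two halves. The sum of
the $\xi$'s in one half must deviate from its mean by at least $|N-k\mu|/2$. The
density of the other half is at most $C/k$. An eighth-moment bound gives
$F^{*k}(N,0)\le Ck^3|N-k\mu|^{-8}$, so these terms contribute at most
$CL^{-7}N^{-1/2}$. The term $k=1$ is negligible by Corollary \ref{tails}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $N^3\le W\le2N^3$. Put $J=[-N^2,W+N^2]$ and $I=[-3N^2,W+3N^2]$. Let
$\mathcal G$ be the event that both of the following hold.
\begin{itemize}
\item Every path that starts at a time in $I$ and has nonnegative horizontal
displacement has height less than $N^2$.
\item If $[0,N]$ has a crossing within $I$, then some site of $[2w,N-2w]$ is
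narrow in $I$.
\end{itemize}
By Lemma \ref{apriori} and Proposition \ref{narrow},
$\PP(\mathcal G^c)\le Ce^{-\gamma N-c\sqrt N}$. We claim that, on $\mathcal G$,
\begin{equation}\label{unique}
\mathcal N(J)\le1,\qquad\text{and}\qquad T<W\ \Longrightarrow\ \mathcal N(J)=1.
\end{equation}

Suppose that $T<W$ or that $\mathcal N(J)\ge1$. In either case there is a closed
winding path within $I$. It contains a crossing of $[0,N]$, so there is a narrow
site $x$. Let $\tau$ be its unique death mark in $\In_x\cup\Out_x$. By Lemma
\ref{once}, the lift of any closed path that winds once to the right within $I$
crosses each copy of $x$ exactly once, at time $\tau$. By the first condition in
$\mathcal G$, all the paths considered below stay within $I$.

If $T<W$, then a path in $[x,x+N-1]$ joins $(x,\tau)$ to $(x+N-1,\tau)$. All the
times reachable on line $x+N-1$ belong to $\In_x$, so $x+N$ is a bottleneck for
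$(x,\tau)$. Taking successive first cuts, as in the proof of \eqref{upper},
produces a necklace. It has $t_1\in J$ because $\tau\in(0,W)$.

Next, every necklace with $t_1\in J$ contains $(x,\tau)$. If it has a mark at
site $x$, that mark is $\tau$. Otherwise $m_i<x<m_{i+1}$ for some $i$, after
unrolling. By Lemma \ref{cuts}(i), any path from $(m_i,t_i)$ in $[m_i,x-1]$ can
be prolonged backwards along the necklace. So all the times it reaches on line
$x-1$ belong to $\In_x$, and $x$ is a bottleneck for $(m_i,t_i)$. The closed path
carried by the necklace crosses $x$ only once. Hence $x$ is a cut for
$(m_{i+1}-1,t_{i+1})$, which contradicts irreducibility. Since a necklace is
determined by one of its marks, \eqref{unique} follows.

From \eqref{unique} we get $\PP(T\le W)\le\EE\mathcal N(J)+\PP(\mathcal G^c)$.
Now put $J'=[N^2,W-N^2]$. On $\mathcal G$, a necklace with $t_1\in J'$ forces
$T\le W$. Therefore
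\[
\PP(T\le W)\ge\EE\mathcal N(J')-\EE[\mathcal N(J');\mathcal G^c].
\]
The variable $\mathcal N(J')$ is at most the number of death marks with times in
$J'$, which is Poisson with mean at most $2N^4$. So the last expectation is at
most $10N^4\PP(\mathcal G^c)+Ce^{-cN^4}$. By \eqref{mecke} and Lemma \ref{llt},
\eqref{goal} holds with $\Lambda_N=(2\pi\sigma^2N)^{-1/2}e^{-\gamma N}$. Lemma
\ref{window} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The first assertions follow from Lemma \ref{window} and $\EE_\nu T=1/\rho_1$.
Consider the process started from $B$. If it dies on $\ZZ$, it dies at the same
time on all large rings.

If it survives on $\ZZ$, it almost surely produces a seed, first at some time
$t_0$. When $\ell$ is large, with probability close to $1$ the edges of this seed
move apart linearly, as in the proof of Lemma \ref{apriori}. On the ring, the
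process issued from the seed agrees, on the arc between its edges, with the
process restarted from the full configuration at time $t_0$. The two agree
everywhere once the edges have met. With probability tending to $1$, this happens
before time $N^2$. The process from $B$ lies between these two, so it agrees with
them from then on.

By \eqref{goal} and Lemma \ref{apriori}, up to an event of vanishing probability
it then survives until $t/\rho_1$ exactly when there is no closed winding path
within $(N^2,t/\rho_1)$. That event is independent of the earlier marks, and its
probability tends to $e^{-t}$. Letting $\ell\to\infty$ gives the limit law. The
means converge because the extinction time is dominated by that of the full
configuration.
\end{proof}

\section{Application to a chain of birth--death patches with an Allee effect}\label{sec6}

In this section $N$ is fixed and $K\to\infty$. Write $\Theta=\Theta_K$ and
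$\bar n=\lfloor MK\rfloor$. Let $x_1(r)<x_2(r)$ be the zeros of $r\tl-\tm$, and
put $n_*=\lfloor Kx_2(r)\rfloor$. Define
\[
b(s)=bse^{\beta(s-1)},\qquad\text{so that}\quad b(0)=0,\quad b(1)=b,\quad
b(2)=2b+\kappa .
\]
Let $L^s$ be the generator of a single patch with constant immigration. Its
upward rate is $r\lambda_n+s\vartheta$ for $n<\bar n$, and its downward rate is
$\mu_n+2mn$. With $T_j$ its hitting time of $j$, put
\[
\phi^s(n)=\EE^s_0T_{n_*}-\EE^s_nT_{n_*}\quad(n\le n_*),\qquad
\psi^s(n)=\EE^s_{\bar n}T_0-\EE^s_nT_0 .
\]
Then $\phi^s$ is increasing, with $L^s\phi^s=1$ for $n<n_*$. Likewise $\psi^s$ is
decreasing, with $L^s\psi^s=1$ for $n\ge1$.

Let $\mathcal L$ be the generator of the whole chain. On functions of $n_x$ it
acts as $L^s$, where $s=\sum_{y\sim x}n_y/(x_2K)\le\bar s:=2M/x_2$.

\begin{proof}[Proof of Theorem \ref{D}]
Give each patch the label $1$ initially. Change it to $0$ when the patch hits
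$0$, and back to $1$ when it hits $n_*$. The \emph{reference point} of a patch is
$0$ or $n_*$, according to its label. Fix a small $\delta>0$, and call a patch
\emph{typical} if it is within $\delta K$ of its reference point. Put
\[
\Phi_x=K^3+\phi^{\bar s}(n_x)\quad\text{for label }0,\qquad
\Phi_x=K^3+\psi^0(n_x)\quad\text{for label }1 .
\]
By monotonicity, $\mathcal L\Phi_x\le1$ as long as the label of $x$ has not
changed. By Lemma \ref{onepatch}, $\Phi_x\le C\Theta$ always, and
$\Phi_x\le e^{-cK}\Theta$ when $x$ is typical.

Consider any labels and any initial state with $\Phi_x\le e^{-c_0K}\Theta$ for
all $x$, for some $c_0>0$. Let $\tau$ be the time of the first change of label.
Fix $t>0$ and put $\tau'=\tau\wedge t\Theta$. We claim that, for $y\ne x$,
\begin{equation}\label{three}
\EE\!\int_0^{\tau'}\!\!\Phi_x\,du\le K^C\Theta,\qquad
\EE\!\int_0^{\tau'}\!\!\Phi_x\mathbf 1_{\{y\text{ atypical}\}}\,du
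\le e^{-cK}\Theta,\qquad
\EE(\Phi_x\Phi_y)(\tau')\le e^{-cK}\Theta^2 .
\end{equation}

For the first bound, cut the trajectory of $n_x$ at its visits to $\{0,n_*\}$.
Excursions from the reference point start at rate at most $CK$, from states where
$\Phi_x\le K^C$. By Lemma \ref{robust}, the mean remaining duration of an
excursion is always at most $CK$. Since $\Phi_x(u)-u$ is a supermartingale, an
excursion reaches a level $n$ with probability at most $K^C/\Phi_x(n)$. Summing
over $n$, each excursion contributes at most $K^C$. In the same way the initial
stretch contributes at most $K^C\Phi_x(0)$.

For the second bound, let $\mathbb Q$ be the law obtained by multiplying each
jump rate by the ratio of the values of $\Phi_x$ after and before the jump. For
an event $E\subset\{\tau>K^2\}$ determined by time $K^2$,
\[
\EE[\Phi_x(K^2);E]=\Phi_x(0)\,
\EE^{\mathbb Q}\Big[\exp\int_0^{K^2}\frac{\mathcal L\Phi_x}{\Phi_x}\,du;\ E\Big]
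\le C\,\Phi_x(0)\,\mathbb Q(E).
\]
The ratios are bounded, by Lemma \ref{onepatch}. The only modified jumps that
affect $y$ are migrations, whose total rate is $O(\vartheta)=o(1)$. So Lemma
\ref{robust} applies to $n_y$ under $\mathbb Q$. From any state, it bounds by
$e^{-cK}$ the $\mathbb Q$-probability that $\tau>K^2$ and $y$ is atypical at time
$K^2$. The Markov property and the first bound in \eqref{three} control the
integral over $u\ge K^2$. The times $u<K^2$ contribute at most
$K^2(\Phi_x(0)+K^2)$.

For the third bound, note that
$\mathcal L(\Phi_x\Phi_y)\le\Phi_x+\Phi_y+C\Phi_x\Phi_y$, where the last term
comes from migrations between $x$ and $y$. Apply Dynkin's formula. Use the first
bound when $y$ is typical, and the second when it is not. This proves
\eqref{three}.

When the label of $x$ changes, $\Phi_x$, computed with the old label, is at least
$c\Theta$. So the third bound shows that, with probability tending to $1$, all
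other patches have $\Phi_y\le e^{-cK}\Theta$ at time $\tau$ if $\tau\le t\Theta$.
In particular only one label changes, and the new state again satisfies our
assumption on the initial state.

Let $x$ have label $0$, with $s$ neighbours of label $1$. When its neighbours are
typical, its immigration rate lies between $(s-\delta')\vartheta$ and
$(s+\delta')\vartheta$, where $\delta'=3\delta/x_2$. Hence
\[
\mathcal L\phi^{s+\delta'}(n_x)\le1+C\Phi_x
\mathbf 1_{\{\text{some neighbour is atypical}\}}.
\]
For $s\ge1$, the reverse inequality holds for $\phi^{s-\delta'}$, with $-C$ in
place of $C$. For a patch with label $1$ we simply have
$\mathcal L\psi^0\le1\le\mathcal L\psi^{\bar s}$.

Apply Dynkin's formula at $\tau'$. The error terms are $o(\Theta)$ by
\eqref{three}. The contribution of the event that the label of $x$ has not
changed is also $o(\Theta)$. This follows from \eqref{three} on
$\{\tau\le t\Theta\}$, and from Lemma \ref{robust} on $\{\tau>t\Theta\}$. Using
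Lemma \ref{onepatch} and letting $\delta\to0$, we obtain
\[
\PP(\tau\le t\Theta,\ x\text{ changes label at }\tau)
=c_x\,\EE[(\tau/\Theta)\wedge t]+o(1).
\]
Here $c_x=1$ for label $1$ and $c_x=b(s)$ for label $0$. Summing over $x$ and
using Gronwall's lemma identifies the limit: $\tau/\Theta$ is exponential with
rate $\sum_xc_x$, and the patch is chosen independently with probability
proportional to $c_x$. By iteration, the successive jumps and rescaled holding
times of the labels converge to those of the process of Section \ref{model}.

Once all labels are $0$, with high probability each patch hits $0$ within time
$K^2$ and then remains typical, by Lemma \ref{robust}. In the typical range the
drift of $n_x$ is at most $-cn_x+C\vartheta$. So all patches are empty at the end
of that time with probability $1-o(1)$. Hence $T^K/\Theta$ converges in law to
$T$.

The same argument applies to the initial state $n_x\equiv\bar n$. The patch model
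is monotone under the basic coupling. So, from every state, it dies within time
$\Theta$ with probability at least $c>0$. This gives uniform integrability of
$T^K/\Theta$, and the means converge. The last assertions follow from Corollary
\ref{C}.
\end{proof}

\appendix
\section{Auxiliary estimates}

\begin{lemma}\label{onepatch}
Let $s$ range over a compact subset of $(0,\infty)$ for $\phi^s$, and of
$[0,\infty)$ for $\psi^s$. Then
\[
\phi^s(n_*)\sim\Theta/b(s),\qquad\psi^s(0)\sim\Theta .
\]
The functions $K^3+\phi^s$ are comparable with each other up to constant factors,
and they change by at most a constant factor between neighbouring states. The
same holds for $K^3+\psi^s$. For small $\delta$, we have
$\phi^s\le e^{-cK}\Theta$ on $n\le\delta K$, and $\psi^s\le e^{-cK}\Theta$ on
$n\ge n_*-\delta K$.
\end{lemma}

\begin{proof}
The trapezoidal rule, as in \cite[Lemma 9.4]{CCM}, and $H(0)=0$ give
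\[
\pi_n=(1+o(1))\sqrt{\frac{\tm(0)}{\tl(0)}}\;
\frac{e^{-KH(n/K)}}{\sqrt{\lambda_n\mu_n}}
\]
uniformly for $cK\le n\le\bar n$. The same formula holds up to constant factors
for all $n\ge1$. For $r=1+O(\ln K/K)$, Laplace's method at $x_2$ shows that
$\Sigma:=\sum_{n>x_1K}r^{n-1}\pi_n$ is of order $K^{-1/2}r^{Kx_2}$. Since
$\Sigma$ increases with $r$, the solution of \eqref{scaling} is indeed
$1+O(\ln K/K)$. Laplace's method at both $x_1$ and $x_2$ gives
\[
\Sigma\sum_{1\le n<n_*}\frac1{r^n\lambda_n\pi_n}\sim\Theta .
\]

The reversible weights of $L^s$ are $p_0=1$ and
\[
p_n=s\vartheta\,r^{n-1}\pi_n
\prod_{j=1}^{n-1}\Big(1+\frac{s\vartheta}{r\lambda_j}\Big)
\prod_{j=1}^{n}\Big(1+\frac{2mj}{\mu_j}\Big)^{-1}.
\]
The second product tends to $1$ uniformly, because $mK\to0$. The first equals
$(1+o(1))n^{s\vartheta/\tl(0)}$. It is bounded, and it tends to $e^{\beta s}$
when $n$ is of order $K$. With $\omega_n=p_n(r\lambda_n+s\vartheta)$, the
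increments are
\[
\phi^s(n+1)-\phi^s(n)=\frac1{\omega_n}\sum_{j\le n}p_j,\qquad
\psi^s(n)-\psi^s(n+1)=\frac1{\omega_n}\sum_{j>n}p_j .
\]
The factor $s\vartheta$ cancels in the second formula, which therefore also
covers $s=0$.

Both sums of increments are dominated by $n$ near $x_1K$. There
$\sum_{j\le n}p_j\to1$ and $\sum_{j>n}p_j\sim s\vartheta e^{\beta s}\Sigma=b(s)$.
Moreover $\sum_{n<n_*}1/\omega_n\sim\Theta/b(s)$. This gives the two equivalents.
The same formulas give the comparability and the exponential bounds. Finally, the
equations $L^s\phi^s=1$ and $L^s\psi^s=1$ bound each increment by $C\ln K$ plus a
constant times the adjacent increment on the side where the function is smaller.
This proves the bound on the ratios.
\end{proof}

\begin{lemma}\label{robust}
Consider a nearest-neighbour jump process on $\{0,\dots,\bar n\}$. Suppose that
its upward and downward intensities are adapted, and differ from
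$r\lambda_n\mathbf 1_{\{n<\bar n\}}$ and $\mu_n$ by a uniform $o(1)$. From any
state it hits $\{0,n_*\}$ in mean time at most $CK$. Fix a small $\delta>0$. With
probability at least $1-e^{-cK}$, it hits this set within time $K^2$, and then
stays within $\delta K$ of the point hit for a further time $K^2$.
\end{lemma}

\begin{proof}
On $0<n<n_*$, the function $-(n-Kx_1(r))^2$ has drift at most
\[
-2(n-Kx_1(r))(r\lambda_n-\mu_n)-\mu_n+o(K).
\]
The first term is nonpositive, and it is at most $-cK$ for $n\le x_1K/2$. The
second is at most $-cK$ for the other $n$. On $n>n_*$, the function
$-(\bar n-n)^2$ likewise has drift at most $-cK$. Both functions are $O(K^2)$, so
the mean hitting time is at most $CK$. Iterating this bound, the hitting time
exceeds $K^2$ with probability at most $e^{-cK}$.

Let $n_0\in\{0,n_*\}$. On $|n-n_0|\le\delta K$, the mean velocity points towards
$n_0$ with size at least $c|n-n_0|-C$. For small $a>0$, the function
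$e^{a|n-n_0|}$ therefore has drift at most $CKe^{Ca^2K}$ there. The probability
of leaving this range within time $K^2$ is at most $CK^3e^{Ca^2K-a\delta K}$. It
is exponentially small when $a$ is small enough.
\end{proof}

\end{document}
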